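\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{clm}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\def\NP{\mbox{\bf NP}}
\def\P{\mbox{\bf P}}
\def\FPT{\mbox{\bf FPT}}
\def\WONE{\mbox{\bf W[1]}}
\def\opt{\mbox{\tt OPT}}

\begin{document}
\title{Minimum-Energy Scheduling on Parallel Machines:\\ An Exact Algorithm and the Limits of Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study preemptive, migratory scheduling of jobs with release dates and deadlines on $m$ machines that can be powered down. For every fixed $m$ we compute a schedule of minimum energy in pseudo-polynomial time. The method also handles machines with different speeds, several sleep states and time-dependent prices. We then show that the picture changes completely when $m$ is part of the input. The energy spent on idling and waking up is \NP-hard to approximate within $m^{1-\epsilon}$, even for unary data. Unless $\FPT=\WONE$, this ratio is also out of reach in time $f(m)$ times a polynomial. Finally, if a single machine is more expensive than the others, then the total energy is \NP-hard to approximate within $(1-\epsilon)\ln m$.
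\end{abstract}

\section{Introduction}
A processor that has nothing to do can be put to sleep, but waking it costs energy. A scheduler with some freedom in when to run its jobs can therefore save energy by gathering the idle time into a few long periods. Doing this optimally is one of the basic algorithmic problems of power management~\cite{IP}.

The input consists of $n$ jobs with release dates, deadlines and processing times, and $m$ identical machines. An active machine uses one unit of energy per unit of time, a sleeping machine uses none, and each wake-up costs $Q$. Jobs may be interrupted and moved between machines, but a job never runs on two machines at once. All deadlines must be met with the least possible energy \opt. We write $P$ for the total processing time and $D$ for the last deadline.

The case of one machine is well understood. Irani, Shukla and Gupta~\cite{ISG} gave a 2-approximation, Baptiste~\cite{Bap} found an exact algorithm for unit jobs, and Baptiste, Chrobak and D\"urr~\cite{BCD} found one for arbitrary jobs. The last paper asks for an extension to parallel machines, where only unit jobs had been dealt with~\cite{Dem}. Antoniadis, Garg, Kumar and Kumar~\cite{AGKK} obtained the first constant approximation, with energy at most $2\opt+P$ in pseudo-polynomial time. The ratio was lowered to $2+\epsilon$ in~\cite{AKK}, and a greedy algorithm with guarantee $2\opt+P$ was given in~\cite{Bid23}. Very recently, Bidlingmaier~\cite{Bid26} proved that the problem is weakly \NP-hard on two machines.

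This work leaves three questions. The first is whether dynamic programming works at all on parallel machines. Antoniadis et al.~\cite{AGKK} identify the obstacle: once long jobs must be kept from running in parallel with themselves, no small table is apparent. To our knowledge no pseudo-polynomial algorithm was known even for $m=2$, except when all but two jobs have no slack~\cite{Bid26}.

The second question concerns the objective. Every schedule spends $P$ units on processing, so a scheduler controls only the remainder, which we call the \emph{waste}. This is what is minimized in~\cite{BCD}, and for $Q=1$ it amounts to minimizing the number of gaps. All the guarantees above allow a waste of order $P$, however small the optimal waste is. Can the waste itself be approximated?

The third question is raised at the end of~\cite{AGKK}: do these results carry over to more general machines and power-management mechanisms?

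\subsection{Our Contribution}
We answer all three questions. In Sections~\ref{sec:structure} and~\ref{sec:dp} we give an exact algorithm.

\begin{theorem}\label{th:exact}
A schedule of minimum energy on $m$ identical machines can be computed in time $P^{O(m)}$ times a polynomial in the input length.
\end{theorem}

By~\cite{Bid26}, a running time polynomial in the binary input length is impossible already for $m=2$ unless $\P=\NP$. So for every fixed $m\ge2$ the problem is \NP-hard only in the weak sense.

The algorithm rests on a structural fact that does not involve energy. Without changing the number of busy machines at any time, every schedule can be rearranged so that it splits recursively into time intervals, each of which has a short description apart from $2m+1$ exceptional jobs. This lets us treat a far more general model. A \emph{power diagram} is a finite set $\Sigma$ of states of the whole system. A state gives each machine an integer speed between $0$ and $s_{\max}$. The state may change at integer times, and the cost of each time unit is an arbitrary non-negative function of the time, the current state and the previous state.

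\begin{theorem}\label{th:general}
For any power diagram on $m$ machines, a schedule of minimum cost can be computed with $(nDs_{\max})^{O(m)}|\Sigma|^4$ arithmetic operations.
\end{theorem}

This covers heterogeneous machines, multiple sleep states, wake-up delays, discrete speed scaling and time-of-use prices, in any combination. If each machine has at most $\theta$ states of its own, then $|\Sigma|\le\theta^m$.

In Section~\ref{sec:waste} we show that when $m$ is part of the input, the waste cannot be approximated within any factor much smaller than $m$.

\begin{theorem}\label{th:waste}
Fix $0<\epsilon<1$. The following hold for identical machines, $Q=1$ and unary data.
\begin{enumerate}
\item It is \NP-hard to approximate the minimum waste within $m^{1-\epsilon}$.
\item Unless $\FPT=\WONE$, no algorithm with running time $f(m)\cdot\mathrm{poly}(n,D)$, for any computable $f$, approximates the minimum waste within $m^{1-\epsilon}$.
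\item It is \NP-hard to decide whether there is a schedule in which no machine pauses between two slots in which it is busy.
\end{enumerate}
\end{theorem}

Thus no polynomial-time algorithm can guarantee energy $P+m^{1-\epsilon}(\opt-P)$ unless $\P=\NP$. By the second statement, the exponent in Theorem~\ref{th:exact} has to depend on $m$, even if we accept a very poor approximation of the waste. By the third, no finite ratio is possible if the first wake-up of each machine is not charged, which is the convention of~\cite{BCD}.

Section~\ref{sec:total} returns to the total energy, with data in binary. The constant factors of~\cite{AGKK,AKK,Bid23} fail under a very mild form of heterogeneity.

\begin{theorem}\label{th:hetero}
Suppose that all $m$ machines have the same speed, and that they are identical except that the power and wake-up cost of one machine are multiplied by a given factor. For every $\epsilon>0$ it is \NP-hard to approximate the minimum total energy within $(1-\epsilon)\ln m$.
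\end{theorem}

We also show that Theorem~\ref{th:exact} cannot be turned into a fully polynomial-time approximation scheme (FPTAS).

\begin{theorem}\label{th:fptas}
For every fixed $m\ge3$, the total energy on $m$ identical machines has no FPTAS unless $\P=\NP$.
\end{theorem}

\subsection{Further Related Work}
The single-machine dynamic programs~\cite{Bap,BCD} index a subproblem by a time interval and a number $k$. The subproblem contains those of the $k$ most urgent jobs that are released in the interval. We use the same indexing. Their decomposition relies on the optimality of Earliest Deadline First, which fails on parallel machines, and Section~\ref{sec:structure} supplies a substitute.

The closest precursor of our lower bounds is the reduction of Bidlingmaier~\cite{Bid26}. It lets two jobs with a common window run on top of blocks of jobs without slack, and so encodes Subset Sum with a cardinality constraint. Our instances have this shape with many jobs in the common window, and the proof of Theorem~\ref{th:fptas} is a close relative of his. We analyze them through the Gale--Ryser condition~\cite{Gale,Ryser}. Selecting few intervals of a word so as to obtain prescribed letter counts, as in Section~\ref{sec:waste}, is reminiscent of the paint shop problem~\cite{EHO}.

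Set Cover hardness was known for power-saving problems in which the sets can be written into the input directly. This is the case when a job may have many disjoint windows~\cite{Dem,DZ}, and when the machines are unrelated~\cite{KLS}. In Theorem~\ref{th:hetero} each job has one window and can use every machine. If the number of machines needed at each time is prescribed, heterogeneous machines with one sleep state can be managed optimally in polynomial time~\cite{Alb}. Multiple sleep states were studied for a fixed workload in~\cite{AIS}, and speed scaling with a sleep state has an FPTAS on one machine~\cite{AHO}.

\section{Preliminaries}
The jobs are $1,\dots,n$, numbered so that $d_1\le\dots\le d_n=D$. Job $j$ has an integer release date $r_j\ge0$, deadline $d_j$ and processing time $p_j$. Jobs with $p_j=0$ are discarded. \emph{Slot} $t$ is the interval $[t,t+1]$, and $j$ is \emph{available} in slot $t$ if $r_j\le t<d_j$. A job is \emph{rigid} if $p_j=d_j-r_j$.

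A \emph{schedule} is a sequence of sets $X_0,\dots,X_{D-1}$ such that $X_t$ consists of at most $m$ jobs available in slot $t$, and each job $j$ lies in exactly $p_j$ of the sets. The \emph{load} of slot $t$ is $\ell_t=|X_t|$. We put $X_{-1}=X_D=\varnothing$. All machines are asleep at the start.

A \emph{gap at level $k$} is a maximal run of slots of load less than $k$ that lies between two slots of load at least $k$.

\begin{lemma}\label{le:energy}
On identical machines, the least energy with which a schedule can be executed is $P$ plus
\[
\sum_{k=1}^{\max_t\ell_t}\Bigl(Q+\sum_{G\text{ gap at level }k}\min\{Q,|G|\}\Bigr).
\]
For $Q=1$ this waste equals $\sum_t\max\{0,\ell_t-\ell_{t-1}\}=\frac12\sum_{t=0}^{D}|\ell_t-\ell_{t-1}|$.
\end{lemma}
\begin{proof}
Suppose that $a_t\ge\ell_t$ machines are active in slot $t$. The energy is at least $\sum_t a_t+Q\sum_t\max\{0,a_t-a_{t-1}\}$. This is the sum over $k$ of the size of the set $\{t:a_t\ge k\}$ and $Q$ times its number of maximal runs. The set contains every slot of load at least $k$. It pays $Q$ for its first run, and for each gap at level $k$ it either contains the whole gap or starts a new run. This gives the lower bound. To attain it, let machine $k$ be busy exactly when $\ell_t\ge k$, and let it sleep through its gaps of length more than $Q$. For $Q=1$ the formula counts the maximal runs of the sets $\{t:\ell_t\ge k\}$.
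\end{proof}

Whether the jobs fit under given integer capacities $u_t$ is a flow problem~\cite{Horn,AGKK}. The source sends $p_j$ units to job $j$, a job sends at most one unit to each slot in which it is available, and slot $t$ sends at most $u_t$ units to the sink. We use two consequences. First, if the jobs fit fractionally then they fit integrally. Second, jobs with a common window fit if and only if, for every $k$, any $k$ of them have total size at most $\sum_t\min\{u_t,k\}$, where $t$ ranges over the window. Indeed, the cheapest cut with a given set $A$ of jobs on the source side has capacity $\sum_{j\notin A}p_j+\sum_t\min\{u_t,|A|\}$.

\section{Decomposing a Schedule}\label{sec:structure}
Job $j$ \emph{waits} in slot $t$ if $r_j\le t$, $j\notin X_t$, and $j\in X_{t'}$ for some $t'>t$. On parallel machines we cannot forbid a job from running while a more urgent one waits. We can insist that it then accompanies the more urgent job for the rest of that job's execution.

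\begin{definition}
A schedule is \emph{orderly} if, whenever $i$ waits in slot $t$ and $j\in X_t$ with $j>i$, we have $j\in X_{t'}$ for every $t'>t$ with $i\in X_{t'}$.
\end{definition}

\begin{clm}\label{cl:orderly}
For every schedule there is an orderly schedule with the same loads.
\end{clm}
\begin{proof}
Among the schedules with these loads take one that maximizes $\sum_t\sum_{j\in X_t}jt$. Suppose that $i<j$ and $t<t'$ violate the definition. Move $i$ from $t'$ to $t$ and move $j$ from $t$ to $t'$. This is allowed, because $i\notin X_t$, $j\notin X_{t'}$, and $r_i,r_j\le t<t'<d_i\le d_j$. The loads are unchanged and the sum grows by $(j-i)(t'-t)>0$, a contradiction.
\end{proof}

{\bf Cells}: Fix an orderly schedule. For $0\le t<D$ let $\lambda(t)$ be the smallest job that waits in slot $t$, or $n+1$ if no job waits. Put $\lambda(-1)=\lambda(D)=n+2$. A pair $(a,b)$ with $-1\le a<b\le D$ is a \emph{cell} if
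\[
\lambda(t)\le\lambda(a)\quad\text{and}\quad\lambda(t)<\lambda(b)\qquad\text{for all }a<t<b.
\]
The \emph{work vector} of $(a,b)$ is the vector $y$ with $y_j=|\{t:a<t<b,\ j\in X_t\}|$. The pair $(-1,D)$ is a cell, and its work vector is $p=(p_1,\dots,p_n)$.

\begin{clm}\label{cl:split}
If $(a,b)$ is a cell and $b>a+1$, then there is a slot $a<t<b$ such that $(a,t)$ and $(t,b)$ are cells.
\end{clm}
\begin{proof}
Take the leftmost slot that maximizes $\lambda$ among $a+1,\dots,b-1$.
\end{proof}

The next definition refers only to the instance, and not to a schedule.

\begin{definition}
For $1\le k\le n+1$, let $\beta^{a,b,k}_j=p_j$ if $j<k$ and $a<r_j<b$, and let $\beta^{a,b,k}_j=0$ otherwise. A vector $y\in\{0,\dots,D\}^n$ is \emph{simple} for $(a,b)$ if, for some $k$, it differs from $\beta^{a,b,k}$ in at most $2m+1$ coordinates. The set of these vectors is $Y(a,b)$.
\end{definition}

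Listing $k$ and the exceptional coordinates with their values shows that
\[
|Y(a,b)|\le(n+1)\bigl(n(D+1)\bigr)^{2m+1}.
\]

\begin{lemma}\label{le:simple}
In an orderly schedule, the work vector of every cell $(a,b)$ is simple for $(a,b)$.
\end{lemma}
\begin{proof}
If $b=a+1$ the work vector is $0=\beta^{a,b,1}$. Otherwise let $k=\max_{a<t<b}\lambda(t)$, so that $\lambda(a)\ge k$ and $\lambda(b)>k$. We show that $y_j=\beta^{a,b,k}_j$ for every job $j\notin X_a\cup X_b\cup\{k\}$.

Let $j<k$. Then $j$ neither runs nor waits in slot $a$ or in slot $b$. If $r_j\le a$, it has finished before slot $a$, so $y_j=0$. If $a<r_j<b$, it has finished before slot $b$, so $y_j=p_j$. If $r_j\ge b$, then $y_j=0$.

Let $j>k$, and suppose that $y_j>0$. Let $t$ be the last slot strictly between $a$ and $b$ in which $j$ runs. Since $\lambda(t)\le k<j\le n$, the number $i=\lambda(t)$ is a job, and it waits in slot $t$. Let $t'$ be the first slot after $t$ in which $i$ runs. Job $i$ waits in all of the slots $t,\dots,t'-1$. It does not wait in slot $b$, because $\lambda(b)>k\ge i$. Hence $t'\le b$. As the schedule is orderly, $j\in X_{t'}$. The choice of $t$ now forces $t'=b$, which contradicts $j\notin X_b$.
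\end{proof}

\section{An Exact Algorithm for a Fixed Number of Machines}\label{sec:dp}
We first solve an abstract problem in which the cost depends on the schedule only through its loads. We are given a finite set $\Sigma$, an initial state $\sigma_{-1}\in\Sigma$, and costs $w_t(\sigma,\sigma',\ell)\in\mathbb{Z}_{\ge0}\cup\{\infty\}$. The task is to choose a schedule and states $\sigma_0,\dots,\sigma_{D-1}$ that minimize $\sum_t w_t(\sigma_{t-1},\sigma_t,\ell_t)$.

\begin{lemma}\label{le:dp}
The abstract problem can be solved with $(nD)^{O(m)}|\Sigma|^4$ arithmetic operations.
\end{lemma}
\begin{proof}
We compute a value $F(a,b,y,\sigma,\sigma')$ for all $-1\le a<b\le D$, $y\in Y(a,b)$ and $\sigma,\sigma'\in\Sigma$. Here $\sigma$ stands for the state in slot $a$, and $\sigma'$ for the state in slot $b-1$. For $b=a+1$ the value is $0$ if $y=0$ and $\sigma=\sigma'$, and $\infty$ otherwise. For $b>a+1$ let
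\[
F(a,b,y,\sigma,\sigma')=\min\ \bigl\{F(a,t,y',\sigma,\tau)+w_t(\tau,\tau',|X|)+F(t,b,y'',\tau',\sigma')\bigr\}.
\]
The minimum is over $a<t<b$, states $\tau,\tau'$, sets $X$ of at most $m$ jobs available in slot $t$, and vectors $y'\in Y(a,t)$, $y''\in Y(t,b)$ with $y=y'+\mathbf{1}_X+y''$. We return $\min_{\sigma'}F(-1,D,p,\sigma_{-1},\sigma')$.

By induction on $b-a$, every finite entry is the cost of a choice of states and sets $X_t$, for $a<t<b$, that has work vector $y$ and uses at most $m$ available jobs per slot. So a finite returned value is the cost of a solution, which we recover by following the minimizers.

Conversely, take an optimal solution. By Claim~\ref{cl:orderly} we may assume that its schedule is orderly. By Lemma~\ref{le:simple} every cell $(a,b)$, with its work vector and the states $\sigma_a,\sigma_{b-1}$, indexes an entry of the table. This entry is at most the cost that the solution incurs strictly between $a$ and $b$. This follows by induction on $b-a$, taking $t$ from Claim~\ref{cl:split} and $X=X_t$. For the cell $(-1,D)$ it shows that the returned value is optimal.

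The table has $(nD)^{O(m)}|\Sigma|^2$ entries, and each is a minimum of $(nD)^{O(m)}|\Sigma|^2$ terms.
\end{proof}

{\bf Identical machines}: Let the state $\sigma\in\{0,\dots,m\}$ mean that machines $1,\dots,\sigma$ are active, and let $\sigma_{-1}=0$. Put
\begin{equation}\label{eq:identical}
w_t(\sigma,\sigma',\ell)=\sigma'+Q\max\{0,\sigma'-\sigma\}\quad\text{if }\ell\le\sigma',
\end{equation}
and $w_t=\infty$ otherwise. By the proof of Lemma~\ref{le:energy}, the optimum of this abstract problem is \opt. So Lemma~\ref{le:dp} gives an exact algorithm with $(nD)^{O(m)}$ operations. In the Appendix we reduce the horizon to $O(P^2)$ slots, which completes the proof of Theorem~\ref{th:exact}.

{\bf Arbitrary power diagrams}: Let $s_i(\sigma)\in\{0,\dots,s_{\max}\}$ be the speed of machine $i$ in state $\sigma$. Let $\pi_t(\sigma,\sigma')\in\mathbb{Z}_{\ge0}\cup\{\infty\}$ be the cost of being in state $\sigma'$ in slot $t$ after state $\sigma$ in slot $t-1$. An initial state is given. A machine of speed $s$ does $s$ units of work per unit of time. As is usual for machines of different speeds, jobs may be preempted and migrated at arbitrary real times.

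We remove the speeds by slicing them into unit layers, a standard device for such machines~\cite{FG}. Replace slot $t$ by $s_{\max}$ consecutive slots $(t,1),\dots,(t,s_{\max})$. A job is available in all of them if it was available in slot $t$, and it keeps its processing time. Call this the \emph{layered instance}. Let $N_v(\sigma)=|\{i:s_i(\sigma)\ge v\}|$.

\begin{clm}\label{cl:layers}
All jobs can be completed under the states $\sigma_0,\dots,\sigma_{D-1}$ if and only if the layered instance has a schedule with load at most $N_v(\sigma_t)$ in each slot $(t,v)$.
\end{clm}
\begin{proof}
Suppose that the jobs can be completed. Let $x_{j,t,v}$ be the time that job $j$ spends during slot $t$ on machines of speed at least $v$. Then $x_{j,t,v}\le1$, $\sum_j x_{j,t,v}\le N_v(\sigma_t)$ and $\sum_{t,v}x_{j,t,v}=p_j$. So the jobs of the layered instance fit fractionally, and hence integrally.

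Conversely, take a layered schedule and a slot $t$. Let $y_j$ be the number of slots $(t,v)$ in which $j$ runs. Any $k$ of the numbers $y_j$ add up to at most $\sum_v\min\{k,N_v(\sigma_t)\}$, which is the sum of the $\min\{k,m\}$ largest speeds in state $\sigma_t$. By the theorem of Horvath, Lam and Sethi~\cite{HLS} (see also~\cite{GS}), amounts that satisfy these inequalities for all $k$ can be processed preemptively in one unit of time, and such a schedule can be built in polynomial time.
\end{proof}

Apply Lemma~\ref{le:dp} to the layered instance with the following costs. In slot $(t,1)$ a move from $\sigma$ to $\sigma'$ costs $\pi_t(\sigma,\sigma')$. In the slots $(t,v)$ with $v>1$, keeping the state is free and changing it costs $\infty$. In every slot $(t,v)$, a load above $N_v(\sigma')$ costs $\infty$. The horizon is $Ds_{\max}$, so Claim~\ref{cl:layers} proves Theorem~\ref{th:general}.

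\section{Encoding Linear Constraints in a Schedule}\label{sec:gadget}
All our lower bounds use one construction. It takes an integer $K$ and a sequence of $T$ slots, where slot $t$ has a \emph{class} $c_t\in\{0,\dots,K\}$ and a \emph{base load} $h_t\ge K$. It also takes integer \emph{targets} $e_0,\dots,e_{K-1}$ with $0\le e_k\le T_k$, where $T_k$ is the number of slots of class $k$. The instance has $m=1+\max_t h_t$ machines and the following jobs.
\begin{enumerate}
\item For each maximal run of slots with the same class $c$ and base load $h$, there are $h-c$ rigid jobs whose window is this run.
\item There are $K$ \emph{flexible} jobs with window $[0,T]$. For $1\le k\le K$, the $k$th has size
\[
p_k=|\{t:c_t\ge k\}|+e_{k-1}.
\]
\end{enumerate}
We describe the loads of a schedule by their deviations $z_t=\ell_t-h_t$. Exactly $c_t+z_t$ flexible jobs run in slot $t$. For an integer vector $z$ define
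\[
Z_k=\sum_{t:c_t=k}z_t,\qquad E_k=\sum_{i=0}^{k-1}(Z_i-e_i),
\]
so that $E_0=0$.

\begin{lemma}\label{le:gadget}
\begin{enumerate}
\item In every schedule, $0\le c_t+z_t\le K$ for all $t$, and $E_k\ge0$ for $1\le k\le K$. If no slot has class $K$, then $E_K=0$.
\item Let $z\in\{0,1\}^T$ vanish on the slots of class $K$ and satisfy $E_k\ge0$ for $1\le k\le K$. Then some schedule has load at most $h_t+z_t$ in each slot $t$. If $E_K=0$, its load is exactly $h_t+z_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first $k$ flexible jobs have total size $\sum_t\min\{c_t,k\}+\sum_{i<k}e_i$. For every $z_t$ we have
\[
\min\{c_t+z_t,k\}\le\min\{c_t,k\}+z_t\cdot\mathbf{1}[c_t<k],
\]
with equality if $z_t\in\{0,1\}$. Summing over $t$ gives
\begin{equation}\label{eq:gadget}
\sum_t\min\{c_t+z_t,k\}-(p_1+\dots+p_k)\le E_k,
\end{equation}
with equality if $z\in\{0,1\}^T$.

In a schedule, the first $k$ flexible jobs receive at most $\min\{c_t+z_t,k\}$ units in slot $t$. So the left side of~\eqref{eq:gadget} is non-negative. Counting all flexible work gives $\sum_t z_t=\sum_k e_k$, which says $E_K=0$ if no slot has class $K$. This proves the first statement.

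For the second, note that $p_k-p_{k+1}=T_k+e_{k-1}-e_k\ge0$. So the first $k$ flexible jobs are the $k$ largest. By equality in~\eqref{eq:gadget} and the flow condition of Section~2, the flexible jobs fit under the capacities $c_t+z_t$. If $E_K=0$, their total size equals the total capacity, so every slot is filled.
\end{proof}

In particular the instance is always feasible: set $z_t=1$ on exactly $e_k$ slots of each class $k<K$.

\section{Hardness of Approximating the Waste}\label{sec:waste}
Lemma~\ref{le:gadget} gives only inequalities, and a schedule may try to repair a violated one by changing its load a few times. We overcome this in two steps. Pairing each class with a mirror class turns the inequalities into equations, up to an error proportional to the number of load changes. Repeating the equations on disjoint sets of classes then ensures that one copy is not affected by any load change.

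{\bf A system of equations}: We reduce from Multicolored Clique. The input is a graph whose vertices $1,\dots,\nu$ are partitioned into $g\ge3$ non-empty color classes, and the question is whether there is a clique with one vertex of each color. This problem is \NP-hard, and \WONE-hard with parameter $g$~\cite{FHRV}.

Introduce a variable $x_b$ for each of the $N$ edges $b$ that join different colors. Let $\mathcal{E}_{ij}$ be the set of edges between colors $i$ and $j$, and let $v_i(b)$ be the endpoint of $b$ that has color $i$. Consider the equations
\begin{align*}
\sum_{b\in\mathcal{E}_{ij}}x_b&=1&&\text{for distinct }i,j,\\
\sum_{b\in\mathcal{E}_{ij}}v_i(b)\,x_b+\sum_{b\in\mathcal{E}_{ij'}}(\nu-v_i(b))\,x_b&=\nu&&\text{for distinct }i,j,j'.
\end{align*}
Write them as $Ax=B$. There are $q\le g^3$ rows, and all entries lie in $\{0,\dots,\nu\}$. A solution in non-negative integers selects one edge for each pair of colors, and the selected edges agree on their endpoints. So such solutions correspond to multicolored cliques, and each is a 0/1 vector with exactly $\kappa=\binom g2$ ones. We may assume that $\sum_b A_{ib}\ge B_i$ for each row $i$, since otherwise there is no clique. In particular $N\ge\kappa$.

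{\bf The instance}: Let $R$ be a positive integer, and put $K=2Rq+2$ and $W=KR$. We use the classes $0,\dots,K-1$. The \emph{mirror} of class $k$ is $\bar k=K-1-k$. A \emph{$k$-pair} is a slot of class $k$ followed by a slot of class $\bar k$. For a row $1\le i\le q$ and $1\le\rho\le R$ let $k(i,\rho)=(\rho-1)q+i$. The classes $k(i,\rho)$, the class $0$ and all their mirrors are distinct.

The slots form $N$ consecutive \emph{blocks}, one for each variable. Block $b$ consists of $R$ \emph{segments} $(b,1),\dots,(b,R)$. Segment $(b,\rho)$ has one $0$-pair, followed by $WA_{ib}$ many $k(i,\rho)$-pairs for each row $i$. The targets are
\[
e_0=R\kappa,\qquad e_{k(i,\rho)}=WB_i,\qquad e_{\bar k}=e_k.
\]
By our assumption $e_k\le T_k$ for all $k$. The base loads will be chosen below, and they will be constant on each block. The \emph{variation} of a schedule is the sum of $|\ell_t-\ell_{t+1}|$ over all $t$ such that $t$ and $t+1$ lie in the same segment.

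\begin{lemma}\label{le:gap}
If $x$ is the solution given by a multicolored clique, then some schedule has load $h_t+x_b$ in every slot $t$ of every block $b$. If there is no multicolored clique, then every schedule has variation at least $R$.
\end{lemma}
\begin{proof}
For the first statement set $z_t=x_b$ on block $b$. Then $Z_k=e_k$ for all $k$, and Lemma~\ref{le:gadget} applies.

For the second, consider a schedule with variation $V<R$. By Lemma~\ref{le:gadget}, all $E_k$ are non-negative and $\sum_i(Z_i-e_i)=E_K=0$. Let $\mu=(K-1)/2$. Then
\[
\sum_{k=1}^{K}E_k=\sum_{i=0}^{K-1}(K-i)(Z_i-e_i)=\sum_{i=0}^{K-1}(\mu-i)(Z_i-e_i)=\sum_t(\mu-c_t)z_t.
\]
The second equality uses $E_K=0$. The third uses $\sum_i(\mu-i)e_i=0$, which holds because mirror classes have equal targets.

The two slots $t,t+1$ of a pair have opposite coefficients in the last sum, and they have the same base load. So the pair contributes $(\mu-c_t)(\ell_t-\ell_{t+1})$. It follows that $\sum_k E_k\le\mu V<W$. Hence $0\le E_k<W$ for every $k$, and
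\begin{equation}\label{eq:near}
|Z_k-e_k|=|E_{k+1}-E_k|<W\qquad\text{for }0\le k<K.
\end{equation}

Since $V<R$, there is a $\rho$ such that the load is constant on each of the segments $(1,\rho),\dots,(N,\rho)$. Let $x_b$ be the value of $z$ on segment $(b,\rho)$. It is an integer, and it is non-negative because the segment contains a slot of class $0$. Class $k(i,\rho)$ occurs only in these segments, so
\[
Z_{k(i,\rho)}-e_{k(i,\rho)}=W\bigl((Ax)_i-B_i\bigr).
\]
By~\eqref{eq:near} we get $Ax=B$. So there is a multicolored clique.
\end{proof}

{\bf Creating the gap}: Let $Q=1$ and let all base loads be $K$, so that $m=K+1$. Place $K$ copies of the instance one after another in time. The copies share no job, so Lemma~\ref{le:gap} applies to each of them. Their purpose is to make the first $K$ wake-ups negligible.

If there is a multicolored clique, there is a schedule whose load is always $K$ or $K+1$, and is $K+1$ on exactly $\kappa$ blocks of each copy. By Lemma~\ref{le:energy} its waste is at most $K(\kappa+1)$. If there is no such clique, every schedule has variation at least $R$ in each copy, and so has waste at least $KR/2$.

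Choose $R$ to be the least integer with $R^\epsilon>10q(\kappa+1)$. As $m=2Rq+3\le5Rq$, the ratio of the two bounds is
\[
\frac{R}{2(\kappa+1)}>5qR^{1-\epsilon}\ge m^{1-\epsilon}.
\]
An $m^{1-\epsilon}$-approximation therefore decides Multicolored Clique. The numbers $R$ and $m$ are bounded by a polynomial in $g$, while $n$ and $D$ are bounded by a polynomial in $\nu$. This proves the first two statements of Theorem~\ref{th:waste}.

{\bf Schedules without pauses}: For the third statement take a single copy with $R=N+1$, and give block $b$ the base load $K+b-1$. Then $m=K+N$. Outside the window of the flexible jobs, add an initial slot with $K$ rigid jobs and a final slot with $m$ rigid jobs.

If there is a multicolored clique, then some schedule has load $K+b-1+x_b$ on block $b$. Its load never decreases, so it can be executed without any machine pausing. Otherwise every schedule has variation at least $N+1$, while its load grows by only $N$ from the initial slot to the final slot. So the load decreases somewhere, and some machine stops working there. That machine is busy again in the final slot. This completes the proof of Theorem~\ref{th:waste}.

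\section{Hardness of Approximating the Total Energy}\label{sec:total}
We now use the construction of Section~\ref{sec:gadget} with a constant base load $m-1\ge K$. The slots form $N$ blocks whose classes are less than $K$. Between any two consecutive blocks there is a \emph{separator}, which consists of $Q$ slots of class $K$. Block $b$ has a run of $a_{b,k}$ slots of class $k$ for each $k<K$. The instance has $O(NKm)$ jobs, so the numbers $a_{b,k}$ may be exponentially large. Call a set $J$ of blocks \emph{sufficient} if
\begin{equation}\label{eq:suff}
\sum_{b\in J}\sum_{i<k}a_{b,i}\ge\sum_{i<k}e_i\qquad\text{for }1\le k\le K.
\end{equation}

\begin{clm}\label{cl:blocks}
In every schedule the load is at most $m-1$ on the separators, and the blocks in which the load reaches $m$ form a sufficient set. Conversely, if $J$ is sufficient, then some schedule has load at most $m-1$ outside the blocks of $J$. If~\eqref{eq:suff} is tight for $k=K$, then this schedule has load exactly $m$ on these blocks and $m-1$ elsewhere.
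\end{clm}
\begin{proof}
In a schedule $z_t\le1$ everywhere. Moreover $z_t\le0$ on the separators, by Lemma~\ref{le:gadget}, and on every block in which the load does not reach $m$. So $E_k\ge0$ implies~\eqref{eq:suff}. For the converse, apply the second part of Lemma~\ref{le:gadget} with $z_t=1$ exactly on the blocks of $J$.
\end{proof}

{\bf One expensive machine}: Take a Set Cover instance with elements $0,\dots,K-1$ and non-empty sets $S_1,\dots,S_N$ that together contain every element. Let $\kappa$ be the size of a smallest cover. Put $m=K+1$ and $e_k=(N+1)^k$. Let $a_{b,k}=(N+1)^k$ if $k\in S_b$, and $a_{b,k}=0$ otherwise.

A set $J$ is sufficient if and only if it is a cover. A cover clearly satisfies~\eqref{eq:suff}. If $J$ misses the element $k$, then
\[
\sum_{b\in J}\sum_{i\le k}a_{b,i}\le N\sum_{i<k}(N+1)^i<(N+1)^k=e_k,
\]
so~\eqref{eq:suff} fails for $k+1$.

Let $Q$ be the total length of the blocks, so that the horizon is $NQ$. Multiply the power and the wake-up cost of one machine by $\gamma=K(N+1)$. Keeping the other $K$ machines active throughout costs $K(Q+NQ)=\gamma Q$. Activating the expensive machine on the blocks of a smallest cover costs at most $\gamma(\kappa Q+Q)$. By Claim~\ref{cl:blocks} this suffices to complete all jobs.

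Conversely, in any schedule the blocks in which the load reaches $m$ form a cover, and the expensive machine is active in each of them. It pays $\gamma Q$ for its first wake-up. Between two consecutive such blocks it either wakes up again or stays active through a separator, and both cost at least $\gamma Q$. Hence
\[
\kappa\le\frac{\opt}{\gamma Q}\le\kappa+2.
\]
Dinur and Steurer~\cite{DS} proved that, for every $\delta>0$, it is \NP-hard to approximate $\kappa$ within $(1-\delta)\ln K$. An approximation of \opt\ within $(1-\epsilon)\ln m$ approximates $\kappa$ within $(1-\epsilon)(1+2/\kappa)\ln(K+1)$. As $K\ge\kappa$, this is at most $(1-\epsilon/2)\ln K$ once $\kappa$ exceeds a constant that depends on $\epsilon$. Smaller covers can be found by enumeration. This proves Theorem~\ref{th:hetero}.

{\bf No FPTAS on three machines}: Given positive integers $u_1,\dots,u_N$, a target $0\le B\le\sum_b u_b$ and a number $1\le\kappa<N$, it is \NP-hard to decide whether some $\kappa$ of the integers add up to $B$. This follows from the hardness of Subset Sum~\cite{GJ}. Fix $m\ge3$, and put $K=2$, $Q=1+2\sum_b u_b$, and
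\[
a_{b,0}=u_b,\qquad a_{b,1}=Q-2u_b,\qquad e_0=B,\qquad e_1=\kappa Q-2B.
\]
The targets satisfy $0\le e_k\le T_k$. Writing $u(J)=\sum_{b\in J}u_b$, the conditions~\eqref{eq:suff} become
\[
u(J)\ge B\qquad\text{and}\qquad|J|\,Q-u(J)\ge\kappa Q-B.
\]
A set with $|J|\le\kappa$ is therefore sufficient if and only if $|J|=\kappa$ and $u(J)=B$. In that case both conditions are tight.

If such a set exists, then Claim~\ref{cl:blocks} gives a schedule with load $m$ on $\kappa$ blocks and $m-1$ elsewhere. By Lemma~\ref{le:energy} its energy is $P+(m-1+\kappa)Q$. If no such set exists, then every schedule reaches load $m$ in at least $\kappa+1$ blocks. It has at least $\kappa$ gaps of length at least $Q$ at level $m$, so its energy is at least $P+(m+\kappa)Q$.

The horizon is at most $2NQ$, so the first value is at most $4mNQ$. The two values differ by $Q$. An FPTAS run with $\epsilon=1/(5mN)$ would tell the cases apart in polynomial time. This proves Theorem~\ref{th:fptas}.

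\section{Conclusions}
The complexity of power management with deadlines is governed by the number of machines. For fixed $m$, every power diagram can be optimized in pseudo-polynomial time. For unbounded $m$, the waste is inapproximable within $m^{1-\epsilon}$ on identical machines, and the total energy is inapproximable within $(1-\epsilon)\ln m$ as soon as one machine differs from the rest.

Our lower bounds do not exclude an approximation scheme for the total energy on identical machines, nor an FPTAS for $m=2$. We also do not know whether the bound of Theorem~\ref{th:hetero} is tight. Its proof needs exponentially long blocks, so heterogeneous machines may be easier when the horizon is polynomially bounded.

\appendix
\section*{Appendix}
\section{Removing the Dependence on the Horizon}
We finish the proof of Theorem~\ref{th:exact}. Call the release dates and deadlines \emph{events}. A \emph{stretch} of a schedule is a maximal closed time interval made up of slots of positive load. It is \emph{anchored} if it contains an event. Shifting arguments like the following appear in~\cite{BCD,AGKK}.

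\begin{clm}\label{cl:anchor}
On identical machines, some schedule of minimum energy has only anchored stretches.
\end{clm}
\begin{proof}
Take an optimal schedule with the fewest unanchored stretches, and suppose that it has one. Shift this stretch as a whole, to the left or to the right, until it first touches an event or another stretch. It passes no event, so all its jobs stay within their windows.

Between the two extreme positions, the length of every gap at every level is a non-negative affine function of the shift. A gap that shrinks to length zero contributes nothing to the formula of Lemma~\ref{le:energy}. So the energy is a concave function of the shift, and one of the two extreme positions is again optimal. There the stretch has become anchored or has merged with another stretch. In both cases the number of unanchored stretches drops, a contradiction.
\end{proof}

A stretch has length at most $P$. So in the schedule of Claim~\ref{cl:anchor}, every slot of positive load lies in $[e-P,e+P]$ for some event $e$. Keep these slots, of which there are at most $4nP$, with the costs~\eqref{eq:identical}. The other slots form at most $2n+1$ maximal runs, and none of the runs contains an event. Replace each run of length $L$ by a single slot in which a positive load costs $\infty$ and
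\[
w_t(\sigma,\sigma',0)=L\sigma'+Q\max\{0,\sigma'-\sigma\}.
\]
Every solution of the compressed instance expands to a solution of the original instance with the same energy. Conversely, execute the schedule of Claim~\ref{cl:anchor} as in the proof of Lemma~\ref{le:energy}. On each compressed run, every machine is then either active throughout or asleep throughout. So the two instances have the same optimum.

Since $n\le P$, the new horizon is $O(P^2)$. Lemma~\ref{le:dp} solves the compressed instance with $P^{O(m)}$ operations on numbers of polynomial length, which proves Theorem~\ref{th:exact}.
\end{document}
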